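\documentclass[reqno,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Wiener criterion in Hilbert spaces]{The Wiener criterion and boundary continuity for Ornstein--Uhlenbeck operators in subsets of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundary points at which the Dirichlet condition for an Ornstein--Uhlenbeck operator is attained continuously, in an arbitrary closed subset of an infinite dimensional Hilbert space. The characterization is a Wiener criterion, and it comes with a dimension free estimate up to the boundary. For $C^{1,1}$ boundaries we obtain an explicit necessary and sufficient test of Kolmogorov--Petrovsky type, which involves only Gaussian measures of the complement. We also prove that, when the drift semigroup is compact, every bounded domain has irregular points, whatever its shape. Consequently the stopped semigroup is never strong Feller in a bounded set with nonempty interior, which answers a question of Da Prato and Lunardi. The obstruction lies in the geometry of the space: under natural assumptions on the process, a Banach space contains a bounded convex regular domain if and only if it is isomorphically polyhedral.
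\end{abstract}

\maketitle

\section{Introduction and setting of the problem}

This paper deals with the boundary behaviour of solutions to Dirichlet problems in a closed subset $K$ of an infinite dimensional separable real Hilbert space $H$.

One of the first tasks of a potential theory is to decide at which points the boundary condition is attained continuously. For the Laplacian in $\R^n$ this was done by Wiener \cite{Wi}, and a quantitative estimate is due to Maz'ya \cite{Ma}. For the heat equation it was done in \cite{Pe,La,EG}; see \cite{KLT,Ga,JKL} for Kolmogorov operators and variable coefficients. These theories rely on Harnack inequalities or on pointwise bounds for fundamental solutions, with constants that depend on the dimension.

Infinite dimensional potential theory began with Gross \cite{Gr}; see also \cite{Ca,BCR}. In that setting the Harnack inequality fails \cite{BG}, and smoothness of the boundary does not suffice: for certain Ornstein--Uhlenbeck operators, Da Prato, Goldys and Zabczyk \cite{DPGZ} found dense sets of irregular points on spheres and hyperplanes. Later work has mostly concerned interior regularity \cite{Ta} or Sobolev spaces \cite{DPL,DPL2,AvN}. To our knowledge, no criterion for the regularity of a boundary point is available.

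We work with the operators studied by Da Prato and Lunardi in \cite{DPL},
\[
\mathcal L_\alpha\varphi(x)=\tfrac12\Tr[Q^{1-\alpha}D^2\varphi(x)]-\tfrac12\langle x,Q^{-\alpha}D\varphi(x)\rangle,\qquad 0\le\alpha\le1,
\]
where $Q$ is symmetric, strictly positive and of trace class. The corresponding process solves
\begin{equation}\label{sde}
dX=-\tfrac12Q^{-\alpha}X\,dt+Q^{(1-\alpha)/2}dW,\qquad X(0,x)=x,
\end{equation}
where $W$ is a cylindrical Wiener process. We call $\mu_{t,x}$ the law of $X(t,x)$ and $\mu=\mathcal N(0,Q)$ the invariant measure. The stopped semigroup acts on bounded Borel functions $f\in B_b(K)$ by
\[
T^K(t)f(x)=\E[f(X(t,x));\,\tau_x\ge t],\qquad \tau_x=\inf\{t\ge0:X(t,x)\notin K\}.
\]
Its Laplace transform is the variational solution of $\lambda\varphi-\mathcal L_\alpha\varphi=f$ in $K$, $\varphi=0$ on $\partial K$ \cite{DPL}. A point $x\in\partial K$ is \emph{regular} if $\tau_x=0$ a.s. Otherwise $\tau_x>0$ a.s., by the zero--one law, and $x$ is \emph{irregular}. For $\alpha>0$, the regular points are exactly the boundary points at which all the functions $T^K(t)f$ are continuous (Proposition \ref{cont}).

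Two gaps are pointed out in \cite[\S1]{DPL}. No regularity result up to the boundary was known, even for balls. Moreover, problem (b) there asks whether $T^K(t)$ is strong Feller, that is, whether it maps $B_b(K)$ into $C_b(K)$. We address both.

Our first result is a Wiener criterion for arbitrary $K$. Let $v_\lambda$ be the $\lambda$-capacitary potential of $K^c$, which minimizes a Dirichlet integral, and let $\gamma(s,x)=\int_Hv_{1/s}\,d\mu_{s,x}$. Theorem \ref{wiener} states that
\[
x\text{ is regular}\iff\int_0^1\gamma(s,x)\frac{ds}s=\infty,
\]
and that for $\alpha>0$ and $y\in K$ close to $x$,
\[
|T^K(t)f(y)|\le C_\alpha\|f\|_\infty\exp\Big(-\frac1{20}\int_{|y-x|^{2\alpha}}^t\gamma(s,x)\frac{ds}s\Big).
\]
The constant $C_\alpha$ is independent of $Q$ and $K$. Under a mild assumption on $Q$, the criterion can also be written as Wiener's series of potentials of dyadic annuli (Proposition \ref{annuli}). We use time slabs, as is customary for parabolic equations, but we replace the Harnack inequality by Gebelein's correlation inequality, which has no dimensional constant.

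Our second result says that regularity of \emph{all} boundary points is too much to ask. If $\alpha>0$, every bounded $K$ with nonempty interior has irregular points, and the answer to problem (b) is negative for every such $K$ and every $\alpha$ (Corollary \ref{never}). The examples of \cite{DPGZ} point to this conclusion for balls; what we show is that no other shape can do better. The obstruction persists for semilinear equations with compact semigroup in any Banach space that is not saturated with copies of $c_0$ (Theorem \ref{nogo}). For convex sets we identify the spaces in which it disappears: they are the isomorphically polyhedral ones (Theorem \ref{poly}).

Smooth boundaries must therefore be examined point by point. Our third result does this without capacities. Set
\[
\ell(t)=1-\log\mu_{t,x}(K^c),\qquad \ell_*(t)=\inf_{0<s\le1}\ell(s)\max\{s/t,t/s\}.
\]
If $\partial K$ is $C^{1,1}$ near $x$, then for every $Q$ and $\alpha$ (Theorem \ref{test})
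\[
x\text{ is regular}\iff\int_0^1\ell_*(t)e^{-\ell_*(t)}\frac{dt}t=\infty .
\]
The implication $\Leftarrow$ holds for every closed set. For the stochastic heat equation and a ball of $L^2(0,\pi)$, this becomes an explicit test on the Fourier coefficients of $x$. In that case $T^K(t)f$ is H\"older continuous at all points of the sphere that lie in a certain linear subspace of full measure (Example \ref{heat}).

We leave two questions open:
\begin{itemize}
\item[(a)] whether Proposition \ref{annuli} holds for every $Q$ and $\alpha$;
\item[(b)] which Banach spaces contain bounded regular domains that need not be convex. Theorems \ref{nogo} and \ref{poly} place them between the polyhedral spaces and the $c_0$-saturated ones.
\end{itemize}

\section{Notation and preliminaries}

Let $(e_k)$ be an orthonormal basis with $Qe_k=\lambda_ke_k$. We set
\[
a_k=\lambda_k^{-\alpha},\quad q_k(t)=\lambda_k(1-e^{-a_kt}),\quad S(t)e_k=e^{-a_kt/2}e_k,\quad Q_te_k=q_k(t)e_k .
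\]
Then $X(t,x)=S(t)x+Z(t)$, where $Z$ is a centered Gaussian process with independent coordinates $Z_k$, and $\mu_{t,x}=\mathcal N(S(t)x,Q_t)$. We write $X_t$ for $X(t,x)$ when $x$ is fixed, and $T(t)f(x)=\E f(X_t)$. Note that $\|Q_t\|\le Ct$ and $q_k(t)\ge c_k\min\{t,1\}$ with $c_k>0$. Here and below $C,c$ are positive constants independent of the time variables, and $\|\cdot\|_q$ is the norm of $L^q(\p)$.

The paths of $X$ are continuous \cite{IM}, and $X$ is reversible with respect to $\mu$. The Cameron--Martin space of $Z$ contains the paths $\varphi(\cdot)e_k$ with $\varphi\in C^1$, $\varphi(0)=0$. Hence every continuous path starting at $x$ is in the support of the law of $X(\cdot,x)$ in $C([0,t];H)$.

\subsection{Gaussian estimates}

For $0<s<t$ the correlation coefficient of $Z_k(s)$ and $Z_k(t)$ is
\begin{equation}\label{corr}
\Big(\frac{e^{a_ks}-1}{e^{a_kt}-1}\Big)^{1/2}\le\rho:=\sqrt{s/t}.
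\end{equation}
The inequalities of Gebelein \cite{Ge} and Nelson \cite{Ne}, which tensorize, give
\begin{gather}
\Var\big(\E[f(X_t)\,|\,X_s]\big)\le\rho^2\Var f(X_t),\qquad f\in L^2(\mu_{t,x}),\label{geb}\\
\p(X_s\in F,\,X_t\in F')\le\big(\mu_{s,x}(F)\,\mu_{t,x}(F')\big)^{1/(1+\rho)},\qquad F,F'\text{ Borel}.\label{nel}
\end{gather}

If $\alpha>0$, then $\mu_{t,x}$ is equivalent to $\mu$ by the Feldman--H\'ajek theorem. Since $\|Q_t^{-1/2}S(t)\|^2=\sup_k a_k^{1/\alpha}/(e^{a_kt}-1)\le C_\alpha t^{-1/\alpha}$, the Cameron--Martin formula gives (see \cite{DPZ})
\begin{equation}\label{SF}
|T(t)f(x)-T(t)f(y)|\le C_\alpha t^{-1/(2\alpha)}\|f\|_\infty|x-y|.
\end{equation}

If the local Lipschitz constant of $w:H\to\R$ is bounded by a continuous function $\kappa$ of at most linear growth, the Maurey--Pisier inequality \cite{Pi} gives
\begin{equation}\label{pisier}
\|w(X_t)-\E w(X_t)\|_q\le C\sqrt{qt}\,\|\kappa(X_t)\|_q,\qquad q\ge2 .
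\end{equation}
If $w$ is $1$-Lipschitz, we also have the concentration inequality \cite{Bo}
\begin{equation}\label{conc}
\p(|w(X_t)-\E w(X_t)|>r)\le2e^{-cr^2/t}.
\end{equation}

For fixed $x$, the measures $\mu_{s,x}$ are transported by the affine vector field
\[
b_s(y)=S'(s)x+\sum_k\frac{q_k'(s)}{2q_k(s)}\langle y-S(s)x,e_k\rangle e_k .
\]
As $0\le q_k'(s)/q_k(s)\le1/s$ and $ue^{-u}\le1-e^{-u}$, we have
\begin{equation}\label{vel}
\mathrm{Lip}(b_s)\le1/s,\qquad s|b_s(X_s)|\le|x-S(s)x|+|Z(s)| .
\end{equation}
The second bound also holds for each coordinate separately. We set $\D f=\partial_sf+\langle b_s,Df\rangle$. The next lemma is proved in the Appendix.

\begin{lem}\label{max}
Let $J=[a,b]\subset(0,\infty)$ and let $f\in C^1(J\times H)$ have bounded derivatives. With all functions evaluated at $(s,X_s)$, we have $\frac{d}{ds}\E f=\E\,\D f$ and
\[
\E\max_{s\in J}f^2\le C\Big(\E f(a,X_a)^2+\int_J\E|Q^{(1-\alpha)/2}Df|^2ds+|J|\int_J\E(\D f)^2ds\Big),
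\]
where $C$ is an absolute constant.
\end{lem}

\subsection{Regular points and continuity}

Let $K\ne H$ be closed and nonempty. Functions on $K$ are extended by zero, and we set
\[
u_t(y)=T^K(t)1(y)=\p(X(s,y)\in K\text{ for all }s\le t).
\]
Since $K$ is closed, $u_t$ is upper semicontinuous by Fatou's lemma. For $0<s<t$ the Markov property gives
\begin{equation}\label{loc}
|T^K(t)f(y)-T(s)T^K(t-s)f(y)|\le\|f\|_\infty\,\p(\tau_y<s).
\end{equation}
As $s\to0$, the right hand side tends to $0$ uniformly for $y$ in a neighborhood of any interior point of $K$. Part (i) below goes back to \cite{DPGZ,Ta}.

\begin{prop}\label{cont}
Let $\alpha>0$ and $t>0$.
\begin{itemize}
\item[(i)] For $f\in B_b(K)$, the function $T^K(t)f$ is continuous at the interior points and at the regular points of $K$, and it vanishes at the latter.
\item[(ii)] If $x\in\partial K$ is irregular, then $u_t(x)>0$ and $u_t|_K$ is discontinuous at $x$.
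\end{itemize}
\end{prop}

\begin{proof}
At interior points use \eqref{loc} and \eqref{SF}. At regular points use $|T^K(t)f|\le\|f\|_\infty u_t$ and upper semicontinuity.

To prove (ii), let $N_r=\{y\in K:u_r(y)=0\}$ and $f=\one_{N_{2r}}$. By reversibility $T^K(r)$ is symmetric with respect to $\mu$, so
\[
\int(T^K(r)f)^2d\mu=\int f\,T^K(2r)f\,d\mu\le\int fu_{2r}\,d\mu=0 .
\]
Therefore $\int fu_r\,d\mu=\int T^K(r)f\,d\mu=0$. Thus the increasing sets $N_r$ all coincide up to $\mu$-null sets. Choose $s>0$ with $u_{2s}(x)>0$, and let $\nu=\p(X_s\in\cdot\,,\tau_x\ge s)\ll\mu$. The number $u_{s+r}(x)=\int u_r\,d\nu$ is positive for $r=s$, hence for every $r>0$. In particular $u_t(x)>0$.

It remains to see that every open ball centered at $x$ contains a regular point. The ball contains a segment from $x$ to a point of $K^c$. By the support property, with positive probability $X(\cdot,x)$ enters $K^c$ before leaving the ball. By the strong Markov property, $X(\tau_x,x)$ is a.s.\ regular on $\{\tau_x<\infty\}$.
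\end{proof}

\section{The Wiener criterion}

\subsection{Capacitary potentials}

For $\lambda>0$ the $\lambda$-capacitary potential of $K^c$ is
\[
v_\lambda(y)=\E e^{-\lambda\tau_y}=1-\lambda\int_0^\infty e^{-\lambda t}u_t(y)\,dt,\qquad y\in H.
\]
By the identification of the variational solution in \cite[\S3.2]{DPL}, $v_\lambda$ is the minimizer of
\[
\lambda\int_Hv^2d\mu+\frac12\int_H|Q^{(1-\alpha)/2}Dv|^2d\mu
\]
among the functions $v$ of the Sobolev space $W^{1,2}_\alpha(H,\mu)$ that equal $1$ a.e.\ in $K^c$. The minimum is the $\lambda$-capacity of $K^c$, and it equals $\lambda\int v_\lambda\,d\mu$. So $\int v_\lambda\,d\mu$ is the ratio between the capacities of $K^c$ and of $H$. We localize this ratio at a point by setting
\[
\gamma(s,x)=\int_Hv_{1/s}\,d\mu_{s,x}.
\]
This quantity plays the role of $r^{2-n}\mathrm{Cap}(K^c\cap B(x,r))$ in $\R^n$, with $r=\sqrt s$. For $\alpha>0$ it depends only on the $\mu$-equivalence class of the minimizer.

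We shall compare $\gamma$ with
\[
h(s)=h(s,x)=\p(X_r\notin K\text{ for some }r\in[s,2s]).
\]
By the Markov property $\gamma(s,x)=\E e^{1-\sigma/s}$, where $\sigma=\inf\{r\ge s:X_r\notin K\}$. Splitting according to the dyadic interval that contains $\sigma$, we get
\begin{equation}\label{gh}
e^{-1}h(s)\le\gamma(s,x)\le\sum_{j\ge0}e^{1-2^j}h(2^js).
\end{equation}

\subsection{The criterion}

The key step is a contraction estimate between two \emph{different} Gaussian spaces. Its proof resembles the estimate for walks on expanders in \cite{AKS}.

\begin{lem}\label{contr}
For all $x\in H$, $s>0$ and $f\in B_b(K)$,
\[
\int(T^K(s)f)^2d\mu_{s,x}\le\Big(1-\frac{h(s,x)}9\Big)\int f^2d\mu_{2s,x}.
\]
\end{lem}

\begin{proof}
We may assume that $f\ge0$ and that $F=f(X_{2s})$ satisfies $\E F^2=1$. Denote the left hand side by $1-d$, and let $G$ be the event that defines $h(s)$. Since $T^K(s)f(X_s)=\E[F\one_{G^c}|X_s]$, Jensen's inequality gives $\E[F^2;G]\le d$. On the other hand $0\le T^K(s)f\le T(s)f$, so by \eqref{geb}
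\[
1-d\le(\E F)^2+\tfrac12\Var F=1-\tfrac12\Var F .
\]
As $0\le\E F\le1$, we obtain $\E(F-1)^2=2(1-\E F)\le2\Var F\le4d$. Hence
\[
\sqrt{h(s)}=\|\one_G\|_2\le\|F\one_G\|_2+\|F-1\|_2\le3\sqrt d .\qedhere
\]
\end{proof}

\begin{thm}\label{wiener}
Let $K$ be closed, $x\in\partial K$ and $0\le\alpha\le1$.
\begin{itemize}
\item[(i)] $x$ is regular if and only if $\int_0^1\gamma(s,x)\,ds/s=\infty$.
\item[(ii)] For all $y\in K$, $t>0$ and $f\in B_b(K)$,
\[
|T^K(t)f(y)|\le2\|f\|_\infty\exp\Big(-\frac1{20}\int_0^t\gamma(s,y)\frac{ds}s\Big).
\]
\item[(iii)] If $\alpha>0$, $y\in K$ and $|y-x|^{2\alpha}<t$, then
\[
|T^K(t)f(y)|\le C_\alpha\|f\|_\infty\exp\Big(-\frac1{20}\int_{|y-x|^{2\alpha}}^t\gamma(s,x)\frac{ds}s\Big),
\]
where $C_\alpha$ depends only on $\alpha$.
\end{itemize}
\end{thm}

\begin{proof}
We begin with (ii), writing $h=h(\cdot,y)$. Let $t/2\le r\le t$ and $r_k=2^{-k}r$. Since $r-r_n=r_n+\dots+r_1$, applying Lemma \ref{contr} $n$ times gives
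\[
u_t(y)\le u_r(y)\le\int T^K(r_n)\cdots T^K(r_1)1\,d\mu_{r_n,y}\le\prod_{k=1}^n\Big(1-\frac{h(r_k)}9\Big)^{1/2}.
\]
So $-\log u_t(y)\ge\frac1{18}\sum_{k\ge1}h(2^{-k}r)$. Integrating over $[t/2,t]$ with respect to $dr/r$, we get
\[
-\log u_t(y)\ge\frac1{18\log2}\int_0^{t/2}h(s)\frac{ds}s .
\]
By \eqref{gh} and $h\le1$,
\[
\int_0^t\gamma(s,y)\frac{ds}s\le\sum_{j\ge0}e^{1-2^j}\Big(\int_0^{t/2}h(s)\frac{ds}s+(j+1)\log2\Big)\le\frac32\int_0^{t/2}h(s)\frac{ds}s+2 .
\]
These two inequalities prove (ii).

If the integral in (i) diverges, (ii) gives $u_t(x)=0$ for every $t>0$, so $x$ is regular. If it converges, then by \eqref{gh} and Fubini's theorem
\begin{equation}\label{sumh}
\sum_{k\ge0}h(2^{-k}r,x)<\infty\quad\text{for some }r\in(0,1].
\end{equation}
By the Borel--Cantelli lemma, a.s.\ $X_s\in K$ for all small $s$, so $x$ is irregular.

Finally, \eqref{SF} gives $|\gamma(s,y)-\gamma(s,x)|\le C_\alpha s^{-1/(2\alpha)}|y-x|$. The integral of this bound over $(|y-x|^{2\alpha},\infty)$ with respect to $ds/s$ is $2\alpha C_\alpha$. So (iii) follows from (ii).
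\end{proof}

\begin{rem}
Parts (i) and (ii) use only path continuity, the Markov property and \eqref{geb}. They therefore hold, with the same constants, for Brownian motion in any abstract Wiener space, which is the setting of \cite{Gr}. Moreover, by Girsanov's theorem the regular points do not change if a drift $Q^{(1-\alpha)/2}\Phi(X)$, with $\Phi$ bounded and Borel, is added to \eqref{sde}. So our criteria apply to such semilinear equations too.
\end{rem}

\subsection{Consequences}

\begin{cor}\label{holder}
Let $\alpha>0$, $K=\{|y|\le R\}$ and $|x|=R$. If $|x|^2-|S(s)x|^2\le M\sqrt s$ for $0<s\le1$, there is $\theta>0$ such that
\[
|T^K(t)f(y)|\le C_t\|f\|_\infty|y-x|^\theta,\qquad y\in K,\ t>0,\ f\in B_b(K).
\]
\end{cor}

\begin{proof}
We have $|X_s|^2\ge R^2-M\sqrt s+2\langle S(s)x,Z(s)\rangle$. The last term is a centered Gaussian variable of variance at least $cs$, since some coordinate of $x$ is nonzero. So $\gamma(s,x)\ge\mu_{s,x}(K^c)\ge c$ for $s\le1$, and Theorem \ref{wiener}(iii) applies.
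\end{proof}

We next give the criterion its classical form. The assumption below holds, for instance, if $\alpha=1$ and $\lambda_k\ge e^{-k}$ for large $k$.

\begin{prop}\label{annuli}
Assume that $\Tr Q_t/(t\log\log(1/t))\to\infty$ as $t\to0$. For $x\in\partial K$ and $n\ge1$, let $w_n$ be the $1$-capacitary potential of
\[
F_n=\{y\notin K:2^{-n-1}<|y-x|<2^{-n+1}\}.
\]
Then $x$ is regular if and only if $\sum_nw_n(x)=\infty$.
\end{prop}

\begin{proof}
If $x$ is regular, a.s.\ infinitely many $F_n$ are met before time $1$, and the series diverges by the Borel--Cantelli lemma.

Let $x$ be irregular and let $r$ be as in \eqref{sumh}. If $N(t)$ is the number of sets $F_n$ met during $[t,2t]$, then
\begin{equation}\label{sumw}
\sum_nw_n(x)\le\sum_{j\in\mathbb Z}e^{-2^jr}\,\E N(2^jr).
\end{equation}

We first bound $N(t)$ crudely. Let $\Pi$ be the projection on the first five coordinates, and let $f_\eps(y)=\frac12\log(1+(\eps+|\Pi(y-x)|^2)^{-1})$. Then $N(t)\le C(1+\max_{[t,2t]}f_0(X_s))$ and $|Df_\eps(y)|\le|\Pi(y-x)|^{-1}$. Moreover
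\[
\big\||\Pi(X_s-x)|^{-1}\big\|_4\le C\min\{s,1\}^{-1/2},\qquad s\big\||\Pi b_s(X_s)|\big\|_4\le C\min\{s,1\}^{1/2}.
\]
Applying Lemma \ref{max} to $f_\eps$ and letting $\eps\to0$, we get $\|N(t)\|_2\le C(1+|\log t|+\sqrt t)$. This controls the terms of \eqref{sumw} with large $j$.

Now let $t$ be small, and set $d(s)^2=\E|X_s-x|^2=|x-S(s)x|^2+\Tr Q_s$. For $s\in[t,2t]$ we have $d(t)\le d(s)\le2d(t)$ and $\Var|X_s-x|\le Ct=o(d(t)^2)$. Let $f(y)=\chi(|y-x|/d(t))$, where $\chi$ is smooth, $\chi=0$ in $[1/2,3]$ and $\chi=1$ outside $(1/4,4)$. By \eqref{conc}, $|X_s-x|/d(t)\in[1/2,3]$ except with probability $2e^{-cd(t)^2/t}$. By \eqref{vel}, $s\||b_s(X_s)|\|_4\le Cd(t)$. Lemma \ref{max} and the Cauchy--Schwarz inequality now show that
\[
\tfrac14d(t)<|X_s-x|<4d(t)\quad\text{for all }s\in[t,2t],
\]
except with probability $Ce^{-cd(t)^2/(2t)}\le C|\log t|^{-6}$. On this event $N(t)\le6$. Hence $\E N(t)\le6h(t)+C|\log t|^{-2}$, and \eqref{sumw} is finite by \eqref{sumh}.
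\end{proof}

\section{Bounded domains}

In this section $E$ is an infinite dimensional separable Banach space, and $S(t)$ is any strongly continuous semigroup in $E$.

\subsection{Existence of irregular points}

Let $\Phi:E\to E$ be Lipschitz continuous, let $Z$ be any continuous $E$-valued process with $Z(0)=0$, and let $X$ solve
\begin{equation}\label{mild}
X(s,x)=S(s)x+\int_0^sS(s-r)\Phi(X(r,x))\,dr+Z(s).
\end{equation}
The idea is to push the initial point to the boundary by a series of displacements, each of which the semigroup erases before the noise can act. A similar series is used in \cite{PWZ} for bump functions that depend locally on finitely many coordinates.

\begin{thm}\label{nogo}
Assume that $S(s)$ is compact for $s>0$. Let $Y\subset E$ be an infinite dimensional closed subspace containing no isomorphic copy of $c_0$. Let $O$ be bounded and open, $x_0\in O$, and $t,\eps>0$. Then there is $z\in\partial O\cap(x_0+Y)$ such that
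\[
\p\big(X(s,z)\in O\ \ \forall s\in(0,t]\big)\ge\p\big(X(s,x_0)\in O\ \ \forall s\in[0,t]\big)-\eps .
\]
\end{thm}

\begin{proof}
We may assume that the right hand side is positive. Let $M=\sup_{s\le t}\|S(s)\|$, and let $\xi(s,x,\omega)$ be the solution of \eqref{mild} with a continuous path $\omega$, $\omega(0)=0$, in place of $Z$. The map $\xi$ is continuous, and by Gronwall's lemma
\begin{equation}\label{gron}
\|\xi(s,x+h,\omega)-\xi(s,x,\omega)\|\le\|S(s)h\|+C_1\int_0^t\|S(r)h\|\,dr,\qquad s\le t .
\end{equation}
By inner regularity there is a compact set $\Omega_0$ of paths such that $\xi([0,t]\times\{x_0\}\times\Omega_0)\subset O$ and $\p(Z\in\Omega_0)$ is at least the right hand side in the statement. We call $x$ \emph{safe} if $\xi([0,t]\times\{x\}\times\Omega_0)\subset O$.

\smallskip
\noindent\emph{First step: construction of the series.}
We choose $h_n\in Y$ inductively so that the finite sets $F_n=\{x_0+\sum_{i<n}\pm h_i\}$ consist of safe points, starting from $F_1=\{x_0\}$. Given $F_n$, set
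\[
d_n=\dist(F_n,O^c),\qquad\delta_n=\dist\big(\xi([0,t]\times F_n\times\Omega_0),O^c\big).
\]
By compactness $0<\delta_n\le d_n$. Also by compactness, there is a positive $s_n<\min\{s_{n-1},1/n\}$, with $s_0=t$, such that
\[
\|\xi(s,x,\omega)-x\|\le d_n/4\quad\text{for }s\le s_n,\ x\in F_n,\ \omega\in\Omega_0 .
\]
No $S(r)$ with $r>0$ is bounded below on $Y$, and $\|S(s)h\|\le M\|S(r)h\|$ for $r\le s\le t$. Taking $r$ small, we can therefore find $h_n\in Y$ with
\begin{equation}\label{hn}
\|h_n\|=\frac{d_n}{4M},\qquad\sup_{s_n\le s\le t}\|S(s)h_n\|+C_1\int_0^t\|S(r)h_n\|\,dr\le2^{-n-1}\min_{i\le n}\delta_i .
\end{equation}
Let $x\in F_n$ and $\omega\in\Omega_0$. By \eqref{gron}, the point $\xi(s,x\pm h_n,\omega)$ is within $3d_n/4$ of $x$ if $s\le s_n$, and within $\delta_n/4$ of $\xi(s,x,\omega)$ if $s\ge s_n$. So $F_{n+1}$ consists of safe points.

\smallskip
\noindent\emph{Second step: passage to the limit.}
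Safe points lie in $O$, so all the sums $\sum_{i<n}\pm h_i$ are uniformly bounded. Since $Y$ contains no copy of $c_0$, the series $\sum h_i$ converges unconditionally, by the Bessaga--Pe\l czy\'nski theorem \cite{BP}. Thus $\Gamma=\{x_0+\sum_{i\ge1}\pm h_i\}$ is a compact subset of $\overline O$, and the tails tend to zero uniformly in the signs. Moreover $d_n=4M\|h_n\|\to0$. Hence $\dist(\Gamma,O^c)=0$, and $\Gamma$ contains a point $z\in\partial O$.

Let $z_n\in F_n$ be the partial sums of $z$. Given $s\in(0,t]$, take $n$ with $s_n\le s$. By \eqref{gron} and \eqref{hn},
\[
\|\xi(s,z,\omega)-\xi(s,z_n,\omega)\|\le\sum_{i\ge n}2^{-i-1}\delta_n<\delta_n .
\]
So $\xi(s,z,\omega)\in O$ for every $\omega\in\Omega_0$.
\end{proof}

For small $t$ and $\eps$ the right hand side in Theorem \ref{nogo} is positive. The theorem applies to $L^p$ with $1\le p<\infty$ and to $C([0,1])$, since these spaces contain copies of $\ell^2$. Returning to \eqref{sde}, we answer problem (b) of \cite{DPL}.

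\begin{cor}\label{never}
Let $K\subset H$ be closed and bounded, with nonempty interior. For every $\alpha\in[0,1]$ and $t>0$, the operator $T^K(t)$ does not map $B_b(K)$ into $C_b(K)$. If $\alpha>0$, then even $T^K(t)1\notin C_b(K)$, and every interior point of $K$ is a weak limit of irregular boundary points.
\end{cor}

\begin{proof}
Let $x_0$ belong to the interior $O$ of $K$. If $\alpha>0$, then $S(s)$ is compact. Theorem \ref{nogo} with $Y=\{e_1,\dots,e_n\}^\perp$ gives irregular points $z^{(n)}\in\partial O\subset\partial K$. They are bounded, so they converge weakly to $x_0$. Now apply Proposition \ref{cont}(ii).

If $\alpha=0$, take $y_n\to x_0$ with $y_n-x_0\notin Q^{1/2}(H)$. By the Cameron--Martin theorem there is a Borel set $G$ with $\mu_{t,x_0}(G)=1$ and $\mu_{t,y_n}(G)=0$ for all $n$. Then $T^K(t)\one_G(y_n)=0$, while $T^K(t)\one_G(x_0)=u_t(x_0)>0$ by the support property.
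\end{proof}

\subsection{Polyhedral spaces}

A Banach space is \emph{isomorphically polyhedral} if, for some equivalent norm, all finite dimensional sections of the unit ball are polytopes. A \emph{boundary} for a norm is a subset of the dual unit ball on which $\sup_ff(y)=\|y\|$ is attained for every $y$. We use the following result of Fonf \cite{Fo} and H\'ajek \cite{Ha}. For separable $E$ these conditions are equivalent: $E$ is isomorphically polyhedral; some equivalent norm has a countable boundary; some equivalent norm has a boundary covered by countably many norm compact sets.

Let $\mathcal A$ be the generator of $S(t)$, and let $G$ be a bounded operator from a separable Hilbert space into $E$. Assume that $Z(t)=\int_0^tS(t-s)G\,dW(s)$ exists and has continuous paths, and set $X(t,x)=S(t)x+Z(t)$. Regular points and $T(t)$, $T^K(t)$, $u_t$ are defined as before.

The semigroup $T(t)$ is strong Feller if and only if, for every $t>0$, $S(t)$ maps $E$ boundedly into the Cameron--Martin space of $Z(t)$; see \cite{GvN}. In this case $S(t)$ is compact, $G\neq0$, and $\mathrm{Lip}(T(t)f)\le C_t\|f\|_\infty$.

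\begin{thm}\label{poly}
Assume that $T(t)$ is strong Feller and that $D(\mathcal A^*)$ is norm dense in $E^*$. The following are equivalent:
\begin{itemize}
\item[(a)] there is a bounded closed convex set $K\subset E$, with nonempty interior, all of whose boundary points are regular;
\item[(b)] $E$ is isomorphically polyhedral.
\end{itemize}
\end{thm}

\begin{proof}
(b)$\Rightarrow$(a). Renorm $E$ so that it has a countable boundary $\{f_n\}_{n\ge1}$. As $\ker G^*$ is a proper closed subspace, we can choose $g_n\in D(\mathcal A^*)$ with $G^*g_n\ne0$ and $\|g_n-(1+2^{1-n})f_n\|<2^{-n}$. For $y\ne0$ we have
\[
\limsup_ng_n(y)\le\|y\|<\sup_ng_n(y)\le3\|y\|,
\]
so the supremum is attained. Let $K=\{y:\sup_ng_n(y)\le1\}$. If $x\in\partial K$, then $g_n(x)=1$ for some $n$, and
\[
g_n(X(t,x))=1+\int_0^t(\mathcal A^*g_n)(X(s,x))\,ds+\|G^*g_n\|\,\beta(t),
\]
with $\beta$ a real Brownian motion. The integral is $O(t)$, so $g_n(X(t,x))>1$ at arbitrarily small times. Thus $x$ is regular.

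(a)$\Rightarrow$(b). Fix an interior point $x_0$ and $t>0$ such that $u=u_t$ satisfies $u(x_0)=2c>0$. The function $u$ is upper semicontinuous and vanishes outside the interior of $K$. It is continuous in the interior by \eqref{loc}. It is log-concave, because $K$ is convex and Gaussian measures are log-concave \cite{Bor}. So $U=\{u\ge c\}$ is a closed convex neighborhood of $x_0$, contained in the interior of $K$. For $y\in\partial U$ choose $f_y\in E^*$ such that
\[
f_y(y-x_0)=1,\qquad f_y(z-x_0)\le1\quad\text{for all }z\in U.
\]

Fix $y_0\in\partial U$. For $r>0$ small, $\eps(s)=\sup_{y\in B(y_0,3r)}\p(\tau_y<2s)$ tends to $0$ as $s\to0$. We claim that $\{f_y:y\in\partial U\cap B(y_0,r)\}$ is relatively norm compact. Since $T(2s)f(y)=\E\,T(s)f(S(s)y+Z(s))$, estimate \eqref{loc} gives, for $2s<t$,
\[
|u(y)-u(y')|\le2\eps(s)+C_s\|S(s)(y-y')\|,\qquad y,y'\in B(y_0,3r).
\]
Let $\theta\in(0,1)$ satisfy $\theta\,\mathrm{diam}\,U\le r$. Choose first $s$ and then $\eta>0$ so that $2\eps(s)+C_s\eta\le(2^\theta-1)c$. For $y\in\partial U\cap B(y_0,r)$, the point $y_\theta=(1-\theta)y+\theta x_0$ satisfies $u(y_\theta)\ge2^\theta c$. So, if $\|h\|\le r$ and $\|S(s)h\|\le\eta$, then $y_\theta+h\in U$, which gives $f_y(h)\le\theta$. Therefore
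\[
|f_y(h)|\le\frac\theta r\|h\|+\frac\theta\eta\|S(s)h\|,\qquad h\in E .
\]
By the Hahn--Banach theorem, $f_y$ is within $\theta/r$ of the compact set $(\theta/\eta)S(s)^*B_{E^*}$. Since $\theta$ is arbitrarily small, the claim follows.

By separability, countably many such balls cover $\partial U$. The functionals $\pm f_y$ form a boundary for the equivalent norm with unit ball $(U-x_0)\cap(x_0-U)$, and this boundary is covered by countably many compact sets.
\end{proof}

For the set $K$ in (a), $T^K(t)$ is strong Feller, by the proof of Proposition \ref{cont}(i). So the question of \cite{DPL} has a positive answer for suitable bounded convex sets in $c_0$, for instance, but not in a Hilbert space.

\section{Domains with smooth boundaries}

We return to \eqref{sde} and fix $x\in\partial K$. We say that $\partial K$ is $C^{1,1}$ near $x$ if, in a neighborhood of $x$, we have $K=\{g\le0\}$, where $g$ has Lipschitz gradient and $Dg(x)\ne0$.

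Let $p(t)=\mu_{t,x}(K^c)$. A function $\ell:(0,1]\to[1,\infty)$ is called a \emph{rate} for $x$ if, for some $C$ and some $\beta\in(0,1]$,
\begin{equation}\label{rate}
p(t)\le C(e^{-\ell(t)}+t^\beta),\qquad e^{-\ell(t)}\le C(p(t)+t^\beta),\qquad0<t\le1 .
\end{equation}
For example, $1-\log p$ is a rate. We set
\[
\ell_*(t)=\inf_{0<s\le1}\ell(s)\max\{s/t,t/s\},\qquad\phi(z)=ze^{-z},\qquad I=\int_0^1\phi(\ell_*(t))\frac{dt}t .
\]
In the variable $r=\log(1/t)$ we write $\ell[r]=\ell(e^{-r})$. Note that $1\le\ell_*\le\ell$, that $\log\ell_*[\cdot]$ is $1$-Lipschitz, and that $\phi$ decreases in $[1,\infty)$.

\begin{thm}\label{test}
Let $0\le\alpha\le1$, and let $\ell$ be a rate for $x$.
\begin{itemize}
\item[(i)] If $I=\infty$, then $x$ is regular.
\item[(ii)] If $I<\infty$ and $\partial K$ is $C^{1,1}$ near $x$, then $x$ is irregular.
\item[(iii)] If $\log\ell[\cdot]$ is Lipschitz, then $I<\infty$ if and only if $\int_0^1\phi(\ell(t))\,dt/t<\infty$.
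\end{itemize}
\end{thm}

As in the proof of Kolmogorov's test by Erd\H os \cite{Er}, we divide the $r$-axis into windows of length about $1/\ell$. The envelope $\ell_*$ takes the place of the usual monotonicity assumptions, which are not available here.

\begin{proof}[Proof of (i) and (iii)]
\emph{First step: selection of times.}
To each $r\ge0$ we attach the integer $j(r)=\lfloor\ell[r]\rfloor$ and the open interval of center $r$ and radius $1/j(r)$. For $j=1,2,\dots$ in turn, select a maximal family of points with $j(r)=j$ whose intervals are disjoint from each other and from those already selected. Call $r_n$ the selected points, and let $j_n=j(r_n)$.

For every $r'\ge0$ there is $n$ with $j_n\le j(r')$ and $|r'-r_n|\le2/j_n$. For this $n$ and any $r$,
\[
\ell[r']\,e^{|r-r'|}\ge j_n+(j_n|r-r_n|-2)^+=:\kappa_n(r).
\]
Hence $\phi(\ell_*[r])\le\sum_n\phi(\kappa_n(r))$. Since $\int_\R\phi(\kappa_n)\,dr=(6+2/j_n)e^{-j_n}$, we get
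\begin{equation}\label{pack}
I\le8\sum_ne^{-j_n}.
\end{equation}
If $\log\ell[\cdot]$ is Lipschitz, then $\ell\le j_n+C$ in $[r_n,r_n+1/j_n]$. So $e^{-j_n}\le C\int_{r_n}^{r_n+1/j_n}\phi(\ell[r])\,dr$. Together with \eqref{pack} and $\phi(\ell)\le\phi(\ell_*)$, this proves (iii).

\smallskip
\noindent\emph{Second step: a variance estimate.}
Let $I=\infty$ and $t_n=e^{-r_n}$. For any constant $C_1$, the indices with $e^{-j_n}\le C_1t_n^\beta$ give a finite contribution to \eqref{pack}, because for them
\[
e^{-j_n}\le Cj_n^{-1}e^{-\beta r_n/2}\le C\int_{r_n}^{r_n+1/j_n}e^{-\beta r/2}dr .
\]
We discard them. If $C_1$ is large, \eqref{rate} shows that the remaining indices satisfy $p(t_n)\ge p_n:=ce^{-j_n}$, with $c\le1$. We still have $\sum p_n=\infty$. Choose Borel sets $F_n\subset K^c$ such that $G_n=\{X_{t_n}\in F_n\}$ has probability $p_n$.

Let $m\neq n$ and $d=|r_n-r_m|$, so that $\rho=e^{-d/2}$ in \eqref{corr}. By \eqref{geb} and \eqref{nel},
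\[
\Cov(\one_{G_n},\one_{G_m})\le\sqrt{p_np_m}\,\min\big\{e^{-d/2},\,e^{-\frac12(j_n+j_m)\tanh(d/4)}\big\}.
\]
Set $\omega_j(d)=\exp(-\frac d4-\frac j2\tanh\frac d4)$. Bounding the minimum by the geometric mean, we find
\[
\Cov(\one_{G_n},\one_{G_m})\le\sqrt{p_n\omega_{j_n}(d)\,p_m\omega_{j_m}(d)}\le\frac{p_n}2\frac{j_n}{j_m}\omega_{j_n}(d)+\frac{p_m}2\frac{j_m}{j_n}\omega_{j_m}(d).
\]
The functions $\omega_j$ decrease, and the selected intervals are disjoint. Using the half of each interval that faces $r_n$, we obtain
\[
\sum_{m\ne n}\frac1{j_m}\omega_{j_n}(|r_n-r_m|)\le2\int_0^\infty\omega_{j_n}(r)\,dr\le\frac C{j_n}.
\]
So $\Var\sum_{n\in\Lambda}\one_{G_n}\le C\sum_{n\in\Lambda}p_n$ for every finite set $\Lambda$ of indices. By Chebyshev's inequality, a.s.\ infinitely many $G_n$ occur. On the other hand $\sum_{r_n\le R}p_n\le\sum_{r_n\le R}1/j_n\le R+1$, so a.s.\ only finitely many of those that occur have $r_n\le R$. Thus $X_t\notin K$ at arbitrarily small times.
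\end{proof}

For the converse we need to bound the probability of leaving $K$ during a window by the probability of being outside $K$ at one time. It\^o's formula for $g(X_s)$ is of no use, since $\Tr[Q^{1-\alpha}D^2g]$ may be infinite and $x$ need not belong to the domain of the drift. Lemma \ref{max} involves first derivatives only.

\begin{prop}\label{window}
Let $g:H\to\R$ have bounded and Lipschitz gradient, and assume that $\langle Dg,e\rangle\ge1$ in $H$, where $e$ is a multiple of some $e_k$. For every $C_0$ there is $C$ with the following property. If $0<t\le1$, $1\le L\le1/t$, $J=[te^{-1/L},t]$ and
\[
\p(g(X_s)>0)\le C_0e^{-L}\quad\text{for all }s\in J,
\]
then $\p(\max_{s\in J}g(X_s)>0)\le Ce^{-L}$.
\end{prop}

\begin{proof}
The constants below are independent of $t$ and $L$. We have $|J|\le t/L=:\delta^2$, and $s\ge t/3$ in $J$. Let $m(s)=\E g(X_s)$, let $s_0$ be a maximum point of $m$ in $J$, and set
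\[
\eta(s,y)=\frac{g(y)-m(s)+m(s_0)}\delta\ge\frac{g(y)}\delta .
\]

\smallskip
\noindent\emph{First step: an estimate at time $s_0$.}
We claim that for some $\kappa\ge1$
\begin{equation}\label{shift}
\p(\eta(s_0,X_{s_0})>-u)\le Ce^{\kappa u-L},\qquad u\ge0 .
\end{equation}
This is trivial for $u>L$, so let $u\le L$. If $g(y)>-u\delta$, then $g(y+u\delta e)>0$. So the left hand side is at most $\nu(g>0)$, where $\nu$ is the translate of $\mu_{s_0,x}$ by $u\delta e$. The Cameron--Martin norm of this shift is $a\le Cu/\sqrt L$. The density of $\nu$ with respect to $\mu_{s_0,x}$ is $e^{aN-a^2/2}$, where $N-a$ is standard normal under $\nu$. Splitting at $N=a+\sqrt{2L}$, we get
\[
\nu(g>0)\le e^{a\sqrt{2L}+a^2}C_0e^{-L}+e^{-L}.
\]
Since $a\sqrt{2L}+a^2\le Cu$, the claim follows.

Let $\chi(z)=(1+e^{-\kappa z})^{-1}$, $f=\chi\circ\eta$ and $F(s)=\E f(s,X_s)^2$. Then $0\le\chi'\le\kappa\chi$ and $\chi(z)^2\le\min\{1,e^{2\kappa z}\}$. By \eqref{shift},
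\[
F(s_0)\le\int_0^\infty2\kappa e^{-2\kappa u}\,\p(\eta(s_0,X_{s_0})>-u)\,du\le Ce^{-L}.
\]

\smallskip
\noindent\emph{Second step: propagation to the whole window.}
Let $w=\langle Dg,b_s\rangle$ and $\zeta_s=w(X_s)-m'(s)$. Then $\D f(s,X_s)=\chi'(\eta)\zeta_s/\delta$, and $\E\zeta_s=0$ by Lemma \ref{max}. By \eqref{vel}, the local Lipschitz constant of $w$ at $y$ is at most $C(1+|y-S(s)x|)/s$. By \eqref{pisier} and $Lt\le1$ we have $\||Z(s)|\|_{4L}\le C$. A second application of \eqref{pisier} gives
\[
\|\zeta_s\|_{4L}\le C\sqrt{L/t}=C/\delta .
\]
Since $0\le f\le1$, H\"older's inequality yields
\begin{equation}\label{Df}
\E(\D f)^2\le\frac{\kappa^2}{\delta^2}\,\|\zeta_s\|_{4L}^2\,F(s)^{1-\frac1{2L}}\le\frac C{\delta^4}\big(F(s)+e^{-L}\big).
\end{equation}
Therefore $|F'|=2|\E f\,\D f|\le C\delta^{-2}(F+e^{-L})$. As $|J|\le\delta^2$, Gronwall's lemma gives $F\le Ce^{-L}$ in $J$.

\smallskip
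\noindent\emph{Third step: the maximum.}
We have $|Df|\le Cf/\delta$. So Lemma \ref{max} and \eqref{Df} give $\E\max_Jf^2\le Ce^{-L}$. Since $f>1/2$ wherever $g>0$, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}(ii)]
Regularity is a local property, so we may modify $K$ away from $x$. Let $g_0$ be the affine approximation of $g$ at $x$. We replace $g$ by $g_0+\chi(|\cdot-x|^2/\eps^2)(g-g_0)$, where $\chi$ is a smooth cutoff equal to $1$ in $[0,1]$ and to $0$ in $[2,\infty)$. The new function, still called $g$, has Lipschitz gradient, and $|Dg-Dg(x)|\le C\eps$ in $H$. For small $\eps$ it satisfies the assumptions of Proposition \ref{window}. By \eqref{conc},
\[
\p(g(X_t)>0)\le p(t)+\p(|X_t-x|>\eps)\le p(t)+Ct .
\]

Set $L[r]=\min\{\ell_*[r],1+\beta r\}$. Then $\log L[\cdot]$ is $1$-Lipschitz, $1\le L(t)\le1/t$, and $\int_0^\infty\phi(L[r])\,dr<\infty$. By \eqref{rate}, $\p(g(X_t)>0)\le Ce^{-L(t)}$.

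Define $r_0=0$, $L_n=L[r_n]$ and $r_{n+1}=r_n+1/L_n$, so that $r_n\to\infty$. In $[r_n,r_{n+1}]$ we have $|L-L_n|\le2$. By Proposition \ref{window},
\[
\p\big(g(X_s)>0\text{ for some }s\in[e^{-r_{n+1}},e^{-r_n}]\big)\le Ce^{-L_n}\le C\int_{r_n}^{r_{n+1}}\phi(L[r])\,dr .
\]
These probabilities are summable. So a.s.\ $g(X_s)\le0$ for all small $s$, and $x$ is irregular.
\end{proof}

If the eigenvalues of $Q$ decay slightly faster than required, a rate can be computed from one expectation and one variance. Let $\mathsf N(z)$ be the probability that a standard normal variable exceeds $z$.

\begin{cor}\label{explicit}
Assume that $\Tr Q^{1-\eps}<\infty$ for some $\eps\in(0,1)$. Let $K=\{g\le0\}$, where $Dg$ is Lipschitz in $H$ and $Dg(x)\neq0$. For small $t$ set
\[
\sigma(t)=|Q_t^{1/2}Dg(S(t)x)|,\qquad z(t)=-\E g(X_t)/\sigma(t).
\]
Then $|p(t)-\mathsf N(z(t))|\le Ct^{\eps/3}$. Hence $\ell=\frac12(1+\psi^2)+\log\psi$, with $\psi=\max\{1,z\}$, is a rate for $x$ (its values away from $t=0$ being immaterial).
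\end{cor}

\begin{proof}
We have $\sigma(t)^2\ge ct$ for small $t$, and $\Tr Q_t\le\sum_k\lambda_k(a_kt)^\eps\le Ct^\eps$. Write
\[
g(X_t)=\E g(X_t)+\langle Dg(S(t)x),Z(t)\rangle+R_t .
\]
Applying \eqref{pisier} to $g-\langle Dg(S(t)x),\cdot\rangle$, we get $\|R_t\|_2^2\le Ct\Tr Q_t$. So $|R_t|\le t^{\eps/3}\sigma(t)$, except with probability $Ct^{\eps/3}$. This proves the estimate. Finally, $\mathsf N(z)$ is comparable to $\psi^{-1}e^{-\psi^2/2}$.
\end{proof}

\begin{ex}\label{heat}
Let $H=L^2(0,\pi)$, $\alpha=1$ and $\lambda_k=k^{-2}$. Then \eqref{sde} is the heat equation with space--time white noise and Dirichlet conditions at $0$ and $\pi$. Let $K=\{|y|\le R\}$, let $x=\sum x_ke_k$ with $|x|=R$, and set
\[
\Delta(t)=\sum_kx_k^2(1-e^{-k^2t}),\qquad z_0(t)=\frac{\Delta(t)-\sqrt{\pi t}}{2R\sqrt t},\qquad\Psi=\max\{1,z_0\}.
\]
Then
\begin{equation}\label{KP}
x\text{ is regular}\iff\int_0^1\Psi(t)e^{-\Psi(t)^2/2}\frac{dt}t=\infty .
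\end{equation}

To see this, apply Corollary \ref{explicit} with $g=|\cdot|^2-R^2$. We have $-\E g(X_t)=\Delta(t)-\Tr Q_t$, and comparison with an integral gives $\Tr Q_t=\sqrt{\pi t}+O(t)$. From $1-2(1-e^{-u})\le e^{-u}(1-e^{-u})/u\le1$ we get
\[
4t(R^2-2\Delta(t))\le\sigma(t)^2\le4tR^2 .
\]
If $\Delta(t)\le t^{1/4}$, it follows that $|\mathsf N(z)-\mathsf N(z_0)|\le Ct^{1/4}$. If $\Delta(t)>t^{1/4}$, both $\mathsf N(z)$ and $\mathsf N(z_0)$ are $O(t)$. So $\ell=\frac12(1+\Psi^2)+\log\Psi$ is a rate. Since $0\le t\Delta'\le\Delta$, we have $|tz_0'|\le C\Psi$, and $\log\ell[\cdot]$ is Lipschitz. Theorem \ref{test} now gives \eqref{KP}.

For instance, if $x_k^2\sim b\,k^{-2}\sqrt{\log\log k}$, then $\Delta(t)\sim b\sqrt{\pi t\log\log(1/t)}$. Such a point is regular if $\pi b^2<8R^2$, and irregular if $\pi b^2>8R^2$. In particular, there are irregular points that belong to $H^s(0,\pi)$ for every $s<1/2$.

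On the other hand, if $\sum_{k\ge n}x_k^2=O(1/n)$, then $\Delta(t)=O(\sqrt t)$. By Corollary \ref{holder}, $T^K(t)f$ is H\"older continuous at $x$ for every $f\in B_b(K)$. This condition defines a Besov space of order $1/2$, which has full $\mu$-measure by the law of large numbers.
\end{ex}

\appendix

\section{A maximal inequality}

We prove Lemma \ref{max} by the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. Our process is not stationary, but it becomes so after normalizing each coordinate and changing its clock.

\begin{proof}[Proof of Lemma \ref{max}]
Let $(N_k)$ be independent standard normal variables. The curve $s\mapsto S(s)x+\sum_k\sqrt{q_k(s)}N_ke_k$ has law $\mu_{s,x}$ at time $s$, and it is an integral curve of $b_s$. By \eqref{vel} we may differentiate under the expectation, which proves the first statement.

For the second, we replace $f(s,y)$ by $f(s,\Pi_ny)$, where $\Pi_n$ is the projection on the first $n$ coordinates, and then mollify in $y$. The approximations converge pointwise together with their first derivatives, which stay bounded. By Fatou's lemma and dominated convergence, we may thus assume that $f$ depends on $n$ coordinates and has bounded continuous second derivatives in them.

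Let $Y_k(s)=Z_k(s)/\sqrt{q_k(s)}$ and $\theta_k(s)=\log(e^{a_ks}-1)$. By \eqref{corr},
\[
\E\,Y_k(s)Y_k(s')=e^{-|\theta_k(s)-\theta_k(s')|/2}.
\]
So the $Y_k$ are independent stationary Ornstein--Uhlenbeck processes run with the clocks $\theta_k$. Consequently $Y=(Y_1,\dots,Y_n)$ and its time reversal are diffusions with the same generator at time $s$, namely
\[
\mathcal G_s=\frac12\sum_{k\le n}\theta_k'(s)(\partial_k^2-y_k\partial_k).
\]
Set $\varphi(s,y)=f(s,S(s)x+Q_s^{1/2}y)$. Since $\theta_k'q_k=\lambda_k^{1-\alpha}$, along the process we have
\[
\varphi=f,\qquad\partial_s\varphi=\D f,\qquad\sum_k\theta_k'(\partial_k\varphi)^2=|Q^{(1-\alpha)/2}Df|^2 .
\]
It\^o's formula, applied in both directions of time, gives
\begin{align*}
\varphi(s,Y(s))-\varphi(a,Y(a))&=\int_a^s(\partial_r\varphi+\mathcal G_r\varphi)\,dr+M_s\\
&=\int_a^s(\partial_r\varphi-\mathcal G_r\varphi)\,dr+\widehat M_s-\widehat M_a .
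\end{align*}
Here $M$ is a martingale with $M_a=0$ and $\widehat M$ is a backward martingale with $\widehat M_b=0$. They satisfy
\[
\E M_b^2=\E\widehat M_a^2=\int_J\E|Q^{(1-\alpha)/2}Df|^2ds .
\]
Averaging the two expressions cancels $\mathcal G_r\varphi$:
\[
f(s,X_s)=f(a,X_a)+\int_a^s\D f\,dr+\tfrac12\big(M_s+\widehat M_s-\widehat M_a\big).
\]
The inequalities of Doob and Cauchy--Schwarz complete the proof.
\end{proof}

\end{document}
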